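\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}

\begin{document}

\begin{center}
{\Large\bf OUTER AUTOMORPHISMS OF ALTERNATION\\[2pt]
LIMIT ALGEBRAS AS DILATIONS OF THE HALF-LINE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip
\noindent{\bf ABSTRACT}

\noindent
A short proof is given of Power's theorem that the isometric outer
automorphism group of an alternation limit algebra is free abelian, with one
generator for each prime dividing infinitely many refinement multiplicities
and infinitely many standard multiplicities. An automorphism acts on the orbit
of the least point of the Gelfand space, which is a set of real numbers, and
the connectedness of an interval forces this action to be a dilation. The
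argument also determines the automorphisms of the fundamental relation.

\section{Introduction}

Given sequences $(r_k)$ and $(s_k)$ of positive integers, the alternation
algebra $A=T(r_k,s_k)$ is the closed direct limit of the upper triangular
matrix algebras
\[
\mathbb{C}\to T_{r_1}\to T_{s_1r_1}\to T_{s_1r_1r_2}\to\cdots
\]
under the refinement embeddings $(a_{ij})\mapsto(a_{ij}1_{r_k})$ and the
standard embeddings $a\mapsto a\oplus\dots\oplus a$ ($s_k$ summands), taken in
turn. For the classification of these algebras see Hopenwasser and Power [HP],
Poon [Po], and Donsig and Hopenwasser [DH]. Call an automorphism
\emph{approximately inner} if it is a pointwise norm limit of maps
$a\mapsto b_kab_k^{-1}$, with $b_k$ invertible in $A$. Let $\Aut_{isom}A$ be
the group of isometric automorphisms and $\Out_{isom}A$ its quotient by those
that are approximately inner. This note gives a new proof of the following
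result of Power [P3].

\begin{theorem}
Let $d\le\infty$ count the primes which divide infinitely many $r_k$ and also
infinitely many $s_k$. Then $\Out_{isom}T(r_k,s_k)$ is isomorphic to $\Z^d$,
the free abelian group of rank $d$.
\end{theorem}

Power attaches a scaling constant to an automorphism by means of gap points
and invariant measures on closed orbits, and restricts the constant by an
argument with arithmetic progressions, a corrected form of which appears in
[P4, Section 3]. A second proof, by Ramsey [R, Section 4], goes through a
combinatorial analysis of ordered partitions and their runs.

We keep Power's numerical coordinate and his scaling constant, but work on a
single countable orbit. There a matrix unit is a translation restricted to a
periodic union of intervals. Refinement embeddings subdivide the intervals,
standard embeddings lengthen the period, and the generator belonging to a
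prime $p$ is the dilation $x\mapsto px$. What is new is the proof, in Lemma 1,
that there are no other automorphisms. An automorphism gives an increasing
homeomorphism $\phi$ of a real interval whose increments $\phi(x+t)-\phi(x)$
lie, for suitable fixed $t$, in a discrete set. They are therefore constant,
and $\phi$ is linear. Continuity at one point of the Gelfand space then gives
the remaining restriction on the slope. These two observations replace the
measure theory and the combinatorics of the earlier proofs. The passage
between the algebra and its fundamental relation is standard, but we prove
what we need, so that no result on limit algebras is assumed.

\section{Proof of Theorem 1}

Put $m_n=r_1\cdots r_n$, $l_n=s_1\cdots s_n$, $l_0=1$, $L=\sup l_n$, and
\[
G=\bigcup_n m_n^{-1}\Z,\qquad H=\bigcup_n l_n^{-1}\Z,\qquad
\Gamma=\{c>0: cG=G,\ cH=H\}.
\]
If $cG=G$ then $c^j\in G$ for all $j\in\Z$, so each prime in the reduced
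fraction for $c$ divides infinitely many $r_k$. Conversely $pG=G$ for every
such prime. The same applies to $H$ and $(s_k)$. Thus the multiplicative group
$\Gamma$ is freely generated by the primes of Theorem 1, and
$\Gamma\cong\Z^d$.

Let
\[
X=\prod_{k<0}\{0,\dots,s_{-k}-1\}\times\prod_{k>0}\{0,\dots,r_k-1\}.
\]
A \emph{word of level $n$} is a choice $u$ of the digits in positions
$0<|k|\le n$, and $[u]\subseteq X$ is its cylinder set. Order the words of
each level lexicographically, reading from position $-n$. For words $u\le v$
of level $n$ let
\[
E_{uv}=\{(x,y)\in[u]\times[v]: x_k=y_k\mbox{ for }|k|>n\},
\]
and let $R_n$ be the union of these sets. The \emph{fundamental relation} is
the increasing union $R=\bigcup R_n$, in whose topology the $E_{uv}$ form a
base of compact open sets. Its automorphisms are the homeomorphisms $\theta$
of $X$ for which $\theta\times\theta$ maps $R$ homeomorphically onto $R$. The
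following theorem, also from [P3], will be proved together with Theorem 1.

\begin{theorem}
$\Aut R\cong\Z^d$.
\end{theorem}

Let $P$ be the dense subset of $X$ consisting of the points with finitely many
nonzero digits. We identify $x\in P$, and likewise a word, with the number
\[
\sum_{k>0}x_{-k}\,l_{k-1}+\sum_{k>0}x_k/m_k .
\]
This is mixed radix notation. It identifies $P$ with $G\cap[0,L)$ and the
restriction of $R$ to $P$ with the usual order. For $x,y\in P$ and a word $u$
of level $n$,
\begin{itemize}
\item[(a)] $x_k=y_k$ for all $k>n$ if and only if $y-x\in m_n^{-1}\Z$;
\item[(b)] $x_k=0$ for all $k<-n$ if and only if $x<l_n$;
\item[(c)] $x\in[u]$ if and only if $x\in[u,u+1/m_n)+l_n\Z$.
\end{itemize}

\begin{lemma}
For each $\theta\in\Aut R$ there is $c\in\Gamma$ such that $\theta(x)=cx$ for
all $x\in P$.
\end{lemma}

\begin{proof}
Any nonzero digit can be lowered, so $0$ is the only point of $X$ with no
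$R$-predecessor other than itself. Also $P=\{y:(0,y)\in R\}$. Hence $\theta$
fixes $0$ and restricts to an increasing bijection of $P$. If $(m_n)$ is
bounded then $P$ is well ordered and this bijection is the identity. So assume
that $(m_n)$ is unbounded. Then $P$ is dense in the real interval $[0,L)$, and
$\theta|_P$ extends to an increasing homeomorphism $\phi$ of this interval.

Fix $n$ with $m_n>1$ and put $t=1/m_n$. The compact set
$(\theta\times\theta)(R_n)$ lies in one of the open sets $R_k$. If $x\in P$
and $x+t<l_n$ then $(x,x+t)\in R_n$, by (a) and (b). So, by (a) again,
\[
\phi(x+t)-\phi(x)\in m_k^{-1}\Z .
\]
The left side is a continuous function on the real interval $[0,l_n-t)$. By
density all its values lie in the closed discrete set $m_k^{-1}\Z$, and so it
is constant, equal to $\phi(t)$. Therefore $\phi(jt)=j\phi(t)$ for integers
$j$ with $0\le jt<l_n$. In other words, $\theta(x)/x$ is constant on
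$m_n^{-1}\Z\cap(0,l_n)$. These sets increase to $P\setminus\{0\}$, so
$\theta(x)=cx$ on $P$ for some $c>0$.

If $L<\infty$ then $c=1$, since $\phi$ maps $[0,L)$ onto itself. If $L=\infty$
then $cP=P$ gives $cG=G$. By (c), $l_k\to0$ in the topology of $X$, and hence
$cl_k=\theta(l_k)\to0$ in $X$. Take any $n$ so large that $c\in m_n^{-1}\Z$.
For large $k$ the number $cl_k$ is a multiple of $1/m_n$ lying in
$[0,1/m_n)+l_n\Z$, so it lies in $l_n\Z$. Thus
$c/l_n\in l_k^{-1}\Z\subseteq H$. This proves $cH\subseteq H$, and the same
argument for $\theta^{-1}$ gives equality.
\end{proof}

We turn to the algebra. Let $B_n$ be the full matrix algebra with matrix units
$e_{uv}$ indexed by the words of level $n$, and let $A_n$ be the span of those
with $u\le v$. A refinement embedding followed by a standard embedding
identifies $e_{uv}$ with $\sum_{i,j}e_{iuj,\,ivj}\in B_{n+1}$, where $i$ and
$j$ run over the two new digits. So $A$ is the closure of $\bigcup A_n$ in the
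C*-algebra $B=\overline{\bigcup B_n}$. The closed span $C$ of all the $e_{uu}$
is $C(X)$, with $e_{uu}$ the indicator function of $[u]$.

Let $B$ act on $\ell^2(P)$, with basis $(\delta_x)$, by
$e_{uv}\delta_y=\delta_{y-v+u}$ for $y\in[v]$ and $e_{uv}\delta_y=0$
otherwise. (Representations of this kind are studied in [OP].) This defines
compatible unital $*$-representations of the matrix algebras $B_n$, and hence
an isometric representation of $B$. A function $f\in C$ acts as multiplication
by $f|_P$.

We need two familiar facts. First, \emph{an element $b\in B$ commuting with
$C$ lies in $C$}. Indeed the contraction $z\mapsto\sum_u e_{uu}ze_{uu}$,
summed over level $n$, fixes $b$ and maps $B_n$ into $C$, so that
$\operatorname{dist}(b,C)\le\operatorname{dist}(b,B_n)\to0$. Second,
\emph{a self-adjoint element of $A$ lies in $C$}. Its matrix on $\ell^2(P)$ is
triangular, hence diagonal, and so it commutes with $C$.

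An isometric automorphism $\alpha$ of $A$ preserves projections, since these
are the idempotents of norm at most one. By the second fact $\alpha(C)=C$.
Thus $\alpha(f)=f\circ\theta_\alpha^{-1}$ for $f\in C$, where $\theta_\alpha$
is a homeomorphism of $X$, and $\alpha\mapsto\theta_\alpha$ is a homomorphism.
Part (i) of the next lemma is the invariance of the fundamental relation
[P1], [P2], proved here with seminorms like those of [DP].

\begin{lemma}
{\rm(i)} $\theta_\alpha\in\Aut R$ for every $\alpha\in\Aut_{isom}A$.

{\rm(ii)} For every $c\in\Gamma$ there is $\alpha_c\in\Aut_{isom}A$ with
$\theta_{\alpha_c}(x)=cx$ on $P$.
\end{lemma}

\begin{proof}
(i) For $a\in A$ and $x,y\in X$ let $N_a(x,y)=\inf\|paq\|$, the infimum being
over projections $p,q\in C$ with $p(x)=q(y)=1$. If
$a=\sum a_{uv}e_{uv}\in A_n$ then, taking for $p$ and $q$ the cylinders of
high level about $x$ and $y$, we see that $N_a$ equals $|a_{uv}|$ on $E_{uv}$
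and vanishes off $R_n$. Since $|N_a-N_b|\le\|a-b\|$, for every $a\in A$ the
function $N_a$ vanishes off $R$ and is continuous on $R$. As $\alpha$ is
isometric, $N_{\alpha(a)}(\theta_\alpha x,\theta_\alpha y)=N_a(x,y)$. Hence
\[
(\theta_\alpha\times\theta_\alpha)(E_{uv})=\{N_{\alpha(e_{uv})}>0\}
\]
is an open subset of $R$. The same holds for $\alpha^{-1}$, which proves (i).

(ii) We may assume $c\ne1$, so that $d>0$ and $P=G\cap[0,\infty)$. For
positive $h,l\in G$ with $l/h\in\Z$, let $S(h,l)$ be the span of the operators
\[
\delta_y\mapsto
\begin{cases}
\delta_{y-v+u}&\mbox{if }y\in[v,v+h)+l\Z,\\
0&\mbox{otherwise},
\end{cases}
\qquad u,v\in h\Z,\quad 0\le u\le v<l .
\]
By (c), $A_n=S(1/m_n,l_n)$. If $h/h'$ and $l'/l$ are integers then
$S(h,l)\subseteq S(h',l')$, because $[v,v+h)+l\Z$ is a finite disjoint union
of sets $[v',v'+h')+l'\Z$ with $v'\in h'\Z$ and $v\le v'<l'$.

Let $U$ be the unitary $\delta_x\mapsto\delta_{cx}$. Since $c/m_n\in G$ and
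$1/(cl_n)\in H$, both $cm_k/m_n$ and $l_k/(cl_n)$ are integers for large $k$,
and then
\[
UA_nU^*=S(c/m_n,\,cl_n)\subseteq S(1/m_k,\,l_k)=A_k .
\]
The same holds for $c^{-1}$, so $\alpha_c(a)=UaU^*$ defines an isometric
automorphism of $A$. It satisfies $\alpha_c(f)(cx)=f(x)$ for $f\in C$ and
$x\in P$, as required.
\end{proof}

The last lemma identifies the kernel of $\alpha\mapsto\theta_\alpha$. As in
[P3], the implementing elements are read off from the images of matrix units.

\begin{lemma}
An isometric automorphism $\gamma$ of $A$ is approximately inner if and only
if it fixes $C$ pointwise.
\end{lemma}

\begin{proof}
Taking the diagonal part of a triangular matrix is a contractive homomorphism
compatible with the embeddings. It extends to a contractive homomorphism
$\Delta:A\to C$ fixing $C$. Since $C$ is commutative, $\Delta(bfb^{-1})=f$ for
$f\in C$ and $b$ invertible in $A$. So if $\gamma$ is approximately inner
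then, as $\gamma(f)\in C$, we have $\gamma(f)=\Delta(\gamma(f))=f$.

Conversely, suppose that $\gamma$ fixes $C$ pointwise. Fix a level $n$, write
$0$ for its least word, and put
\[
w=\sum_u e_{u0}\,\gamma(e_{0u})\in B .
\]
Then $e_{0u}w=\gamma(e_{0u})$. For $f\in C$ the element $f'=e_{0u}fe_{u0}$ of
$C$ satisfies $e_{0u}f=f'e_{0u}$ and $e_{u0}f'=fe_{u0}$, whence
\[
e_{u0}\gamma(e_{0u})f=e_{u0}f'\gamma(e_{0u})=fe_{u0}\gamma(e_{0u}).
\]
Thus $w$ commutes with $C$, and so lies in $C$. For each nonzero projection
$q\le e_{uu}$ in $C$ we have $\|wq\|=\|e_{0u}wq\|=\|\gamma(e_{0u}q)\|=1$, so
$|w|=1$ on $X$. Finally, for $u\le v$,
\[
w\gamma(e_{uv})=e_{u0}\gamma(e_{0v})=e_{uv}w .
\]
Hence $\gamma(a)=w^*aw$ on $A_n$. These inner automorphisms are isometric, so
they converge pointwise to $\gamma$ as $n\to\infty$.
\end{proof}

Since $P$ is dense in $X$, an automorphism of $R$ is determined by its
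restriction to $P$. By Lemmas 1 and 2 these restrictions are exactly the
dilations by elements of $\Gamma$. (If $P=\{0\}$ then $\Gamma=\{1\}$, so
distinct elements always give distinct dilations.) Thus $\Aut R\cong\Gamma$,
and $\alpha\mapsto\theta_\alpha$ maps $\Aut_{isom}A$ onto $\Aut R$. By Lemma 3
its kernel consists of the approximately inner isometric automorphisms.
Therefore
\[
\Out_{isom}A\cong\Aut R\cong\Gamma\cong\Z^d,
\]
and Theorems 1 and 2 are proved.

\medskip
\noindent{\bf Remark 1.}
The map $c\mapsto\alpha_c$ is a homomorphism, so $\Aut_{isom}A$ is the
semidirect product of its approximately inner subgroup by $\Gamma$. Compare
[R, Section 3].

\medskip
\noindent{\bf Remark 2.}
Let $A$ and $A'$ be alternation algebras for which the four sequences
$(m_n)$, $(l_n)$, $(m_n')$, $(l_n')$ are unbounded. The proofs of Lemmas 1
and 2 apply to maps from $A$ to $A'$ with only notational changes. They show
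that the algebras are isometrically isomorphic exactly when $G'=cG$ and
$H'=c^{-1}H$ for some $c>0$. This recovers the known classification in that
case; see [P4, Theorems 3 and 7].

\bigskip
\noindent{\bf References}

\medskip
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

[DH]\quad A.P. Donsig and A. Hopenwasser, Order preservation in limit
algebras, J. Funct. Anal., 133 (1995), 342--394.

[DP]\quad A.P. Donsig and D.R. Pitts, Coordinate systems and bounded
isomorphisms for triangular algebras, arXiv:math/0506627.

[HP]\quad A. Hopenwasser and S.C. Power, Classification of limits of
triangular matrix algebras, Proc. Edinburgh Math. Soc., 36 (1993), 107--121.

[OP]\quad J.L. Orr and J.R. Peters, Some representations of TAF algebras,
Pacific J. Math., 167 (1995), 129--161.

[P1]\quad S.C. Power, The classification of triangular subalgebras of AF
C*-algebras, Bull. London Math. Soc., 22 (1990), 269--272.

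[P2]\quad S.C. Power, Limit Algebras, Pitman Research Notes in Mathematics
278, Longman, 1992.

[P3]\quad S.C. Power, On the outer automorphism groups of triangular
alternation limit algebras, J. Funct. Anal., 113 (1993), 462--471;
arXiv:funct-an/9302003.

[P4]\quad S.C. Power, Lexicographic semigroupoids, arXiv:funct-an/9406002.

[Po]\quad Y.T. Poon, A complete isomorphism invariant for a class of
triangular UHF algebras, J. Operator Theory, 27 (1992), 221--230.

[R]\quad C. Ramsey, Automorphisms and dilation theory of triangular UHF
algebras, Integral Equations Operator Theory, 77 (2013), 89--105;
arXiv:1301.0370.

\end{document}
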